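\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[Curvature in diffusion-orthogonal polynomials]{A short proof of
Soukhanov's theorem on the curvature of diffusion-orthogonal polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soukhanov showed that the metric of a system of diffusion-orthogonal polynomials
whose boundary has maximal degree is a direct sum of Einstein metrics. We give a
short direct proof. It uses linear coordinates whose differentials are conormals
of the boundary. In them the Ricci operator is a constant diagonal matrix, and
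one Lie bracket separates the variables.

The same coordinates show that the summands have constant sectional curvature in
every dimension, which answers a question of Soukhanov.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bakry, Orevkov and Zani \cite{BOZ} study the following objects: a bounded domain
$\Omega\subset\R^d$, a probability measure $\rho\,dx$ on it, and an elliptic
operator $L=\rho^{-1}\partial_i\,g^{ij}\rho\,\partial_j$ which is symmetric on
polynomials and maps the polynomials of degree $\le n$ to themselves for all $n$.
For such a \emph{diffusion-orthogonal system}, $\partial\Omega$ lies on an
algebraic hypersurface of degree at most $2d$. Their classification for $d=2$
revealed that the metric $(g_{ij})=(g^{ij})^{-1}$ has constant curvature whenever
the boundary has degree $4$. Soukhanov explained this by the following result.

\begin{thm}[Soukhanov \cite{S}]
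If the Zariski closure of $\partial\Omega$ has degree $2d$, then the metric is a
direct sum of Einstein metrics.
\end{thm}

The only earlier proof we know is the one in \cite{S} (see \cite{S2} for weighted
degrees, and \cite{O} for examples in higher dimensions). It transfers cometrics
and endomorphisms between $\C^d$ and its double covering branched along
$\det(g^{ij})=0$. It first treats those cometrics which are, up to scale, the only
quadratic ones coming from the covering. The general case is reduced to this one
by comparing two such cometrics, factoring the determinant, and applying induction
on the dimension to a family of cometrics with parameters.

Our proof needs no such reduction. We write down the splitting coordinates at the
outset: \emph{any $d$ linearly independent conormals of the boundary will do}.
Their existence and the separation of variables both follow from one remark, that
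no non-zero vector field of degree $\le1$ is tangent to the boundary. This also
removes a delicate point of \cite[Lemma 4.2]{S}, where the space is split into
eigenspaces of a self-adjoint operator; over $\C$, self-adjointness alone does not
imply diagonalizability. As a by-product we find that the summands have constant
sectional curvature, which \cite{S} obtains for $d\le3$ and leaves open for
$d\ge4$.

Several ingredients are borrowed, although we prove all of them here. Taking the
square root of the determinant and counting degrees (our Lemma \ref{const}) are
ideas of \cite[Lemmas 3.1, 3.5, 4.2]{S}, and the two cases in the proof of Theorem
\ref{split} correspond to \cite[Lemma 4.3]{S}. That an invariant tensor which is
skew in its lower indices acquires no pole on the quotient by a reflection is a
form of Solomon's theorem \cite{So}, see \cite{KLM}. The use of the adjugate
matrix in Lemma \ref{tangent} is familiar from Saito's criterion \cite{Sa}.

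Section 2 states the theorem in algebraic form. Section 3 constructs the
coordinates and derives the Einstein equations, and Section 4 separates the
variables, which ends the proof. Section 5 contains the strengthening to constant
curvature.

\section{Algebraic form of the statement}

Let $g=(g^{ij})$ be a symmetric $d\times d$ matrix of polynomials on $\C^d$,
regarded as a cometric, and let $D=\det g$. An index repeated above and below is
summed over. As in \cite[Section 2]{S}, we assume that
\begin{enumerate}
\item[(a)] $\deg g^{ij}\le2$ for all $i,j$;
\item[(b)] $D$ is squarefree and $\deg D=2d$;
\item[(c)] $D$ divides $g^{ij}\partial_jD$ for every $i$.
\end{enumerate}
These conditions are preserved by linear changes of coordinates.

They hold in the situation of the introduction. Indeed, let $F$ generate the ideal
of polynomials vanishing on $\partial\Omega$. By \cite[Theorem 2.21]{BOZ}, every
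diffusion-orthogonal system satisfies (a), and $F$ divides both $D$ and
$g^{ij}\partial_jF$. If $\deg F=2d$, then $D$ is a non-zero constant multiple of
$F$. So the statement to prove is the following one, which is
\cite[Theorem 2.1]{S}.

\begin{theorem}\label{main}
Assume {\rm(a)--(c)}. Then there are linear coordinates $x^1,\dots,x^d$ and a
partition of $\{1,\dots,d\}$ into blocks $I$ such that $g=\bigoplus_I g_I$, where
$g_I=(g^{ij})_{i,j\in I}$ depends only on the $x^i$ with $i\in I$ and satisfies
$\Ric(g_I)=\lambda_Ig_I$ for a constant $\lambda_I$.
\end{theorem}

Let $Z=\{D=0,\ dD\ne0\}$. Since $D$ is squarefree, $Z$ is dense in $\{D=0\}$, and
\begin{equation}\label{null}
\text{a polynomial vanishing on $Z$ is divisible by $D$.}
\end{equation}
Condition (c) says that the vector fields $X^i=g^{ij}\partial_j$ are tangent to
$Z$.

\section{Proof of the Einstein equations}

On $\{D\ne0\}$ the metric $(g_{ij})=g^{-1}$ has the Christoffel symbols and
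curvature
\begin{gather*}
\Gamma^i_{jk}=\tfrac12g^{is}(\partial_jg_{sk}+\partial_kg_{sj}-\partial_sg_{jk}),\\
R^i{}_{jkl}=\partial_k\Gamma^i_{lj}-\partial_l\Gamma^i_{kj}
+\Gamma^i_{ks}\Gamma^s_{lj}-\Gamma^i_{ls}\Gamma^s_{kj}.
\end{gather*}
We work with the tensor $R^{ij}{}_{kl}=g^{js}R^i{}_{skl}$, which is skew in $i,j$
and in $k,l$.

\begin{lemma}\label{const}
In linear coordinates, the components $R^{ij}{}_{kl}$ are constants.
\end{lemma}

\begin{proof}
For a rational function put $\deg(P/Q)=\deg P-\deg Q$. By (a), (b) and Cramer's
rule, $\deg g_{ij}\le-2$. Hence $\deg\Gamma^i_{jk}\le-1$ and
$\deg R^{ij}{}_{kl}\le0$, and it is enough to show that the $R^{ij}{}_{kl}$ are
polynomials. They lie in $\C[x][1/D]$, so by \eqref{null} we only have to exclude
a pole along $Z$.

Near a point of $Z$ choose holomorphic coordinates $u=D,z^2,\dots,z^d$. In them
the determinant of the cometric is $uJ^2$, where $J\ne0$ is the Jacobian.
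Substitute $u=t^2$. By (c), the functions
\[
g(dt,dt)=\frac{g(du,du)}{4u},\qquad g(dt,dz^a)=t\,\frac{g(du,dz^a)}{2u},
\qquad g(dz^a,dz^b)
\]
are holomorphic in $(t,z)$, and the determinant becomes $J^2/4\ne0$. So the metric
and its curvature are holomorphic in the coordinates $(t,z)$, also at $t=0$.

Now return to $(u,z)$ by means of $du=2t\,dt$ and
$\partial_u=(2t)^{-1}\partial_t$. By skew-symmetry, a non-zero component of
$R^{ij}{}_{kl}$ has at most one lower index $u$, so it has at most a simple pole
in $t$. But this component is a meromorphic function of $(u,z)$, and a pole along
$u=0$ would have order at least $2$ in $t$. Thus there is no pole.
\end{proof}

\begin{lemma}\label{tangent}
For $p\in Z$ the kernel of $g(p)$ is spanned by $dD(p)$. A polynomial vector field
$v$ of degree $\le1$ which is tangent to $Z$ is zero.
\end{lemma}

\begin{proof}
Let $\hat g$ be the adjugate matrix of $g$. Since
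$dD=\operatorname{tr}(\hat g\,dg)$, we have $\hat g(p)\ne0$, so $g(p)$ has rank
$d-1$. By (c), its kernel is $\C\,dD(p)$ and its image is $T_pZ$. As
$\hat g(p)g(p)=0$, it follows that $\hat gv$ vanishes on $Z$. The entries of
$\hat gv$ have degree at most $2d-1<\deg D$, so $\hat gv=0$ by \eqref{null}.
Multiplying by $g$, we get $v=0$.
\end{proof}

In particular, no non-zero constant vector is annihilated by all the conormals
$dD(p)$, $p\in Z$. So the conormals contain a basis of $(\C^d)^*$, and from now on
we fix points $p_1,\dots,p_d\in Z$ and linear coordinates such that
\begin{equation}\label{coord}
\ker g(p_i)=\C\,dx^i,\qquad i=1,\dots,d.
\end{equation}

\begin{definition}
Join two distinct indices $i,j$ by an edge if the polynomial $g^{ij}$ is not zero.
The \emph{blocks} are the connected components of this graph.
\end{definition}

By definition the matrix $g$ is block diagonal: $g=\bigoplus_Ig_I$.

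\begin{theorem}\label{einstein}
There are constants $\lambda_I$ such that $(\Ric^{ij})=\bigoplus_I\lambda_Ig_I$.
\end{theorem}

\begin{proof}
We have $(\Ric^{ij})=Ag$, where the matrix $A^i_j=R^{si}{}_{sj}$ is constant by
Lemma \ref{const}. The Ricci tensor is symmetric, so $Ag=gA^{T}$ identically on
$\C^d$. Hence $A^T$ preserves each of the lines \eqref{coord}, that is,
$A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. The same identity now reads
$(\lambda_i-\lambda_j)g^{ij}=0$ (no summation), so $\lambda_i$ depends only on the
block of $i$.
\end{proof}

\section{Decomposition into a direct sum}

\begin{theorem}\label{split}
Each $g_I$ depends only on the $x^i$ with $i\in I$.
\end{theorem}

\begin{proof}
Let $i\in I$ and $k\notin I$. The vector field
\[
v=[\partial_k,X^i]=\sum_{j\in I}(\partial_kg^{ij})\,\partial_j
\]
has degree $\le1$, so by Lemma \ref{tangent} it suffices to check that it is
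tangent to $Z$ at each point $p\in Z$. Write $g=g_I\oplus h$, and recall that
$g\,dD=0$ on $Z$. Since $g(p)$ has rank $d-1$, one of the matrices $g_I(p)$,
$h(p)$ is invertible.

If $g_I(p)$ is invertible, then $\partial_jD(p)=0$ for all $j\in I$, so $v$ is
tangent to $Z$ at $p$. If $h(p)$ is invertible, then $h$ is invertible near $p$,
so $\partial_kD=0$ on $Z$ near $p$. Thus $\partial_k$ and $X^i$ are both tangent
to $Z$ near $p$, and so is their bracket $v$.
\end{proof}

The Ricci tensor of a product metric is the direct sum of the Ricci tensors of the
factors. Therefore Theorems \ref{einstein} and \ref{split} prove Theorem
\ref{main}.

\begin{note}
For a system on $\Omega\subset\R^d$ the splitting can be taken real. Indeed, if a
constant vector $v$ is annihilated by $dD(p)$ for all $p\in\partial\Omega$, then
$F$, and hence $D$, divides $v^j\partial_jD$, so $v=0$ by Lemma \ref{tangent}. We
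may therefore choose $p_1,\dots,p_d$ on $\partial\Omega$, and then the coordinates
with $dx^i=dD(p_i)$ and the constants $\lambda_I$ are real.
\end{note}

\section{Consequences and questions}

So far we have used only a trace of the constant tensor $R^{ij}{}_{kl}$. The whole
tensor gives more.

\begin{theorem}\label{sectional}
Assume {\rm(a)--(c)}. Then every summand $g_I$ of dimension at least $2$ has
constant sectional curvature.
\end{theorem}

\begin{proof}
There is no implied summation in this proof. In the coordinates $(u,z)$ from the
proof of Lemma \ref{const}, a component of the curvature with an upper index $u$
and no lower index $u$ is divisible by $t$, so it vanishes on $Z$. In other words,
at a point $p\in Z$ we have $R(dD,\xi;v,w)=0$ for every covector $\xi$ and all
$v,w\in T_pZ$.

Take $p=p_i$, where $T_pZ$ is spanned by the $\partial_k$ with $k\ne i$. We find
that the constant $R^{ij}{}_{kl}$ is zero unless $i\in\{k,l\}$. By skew-symmetry
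it is also zero unless $j\in\{k,l\}$ and $j\ne i$. Putting
$K_{ij}=R^{ij}{}_{ij}=K_{ji}$, we obtain
\begin{equation}\label{diag}
R^{ij}{}_{kl}=K_{ij}(\delta^i_k\delta^j_l-\delta^i_l\delta^j_k),\qquad
R^i{}_{jkl}=K_{il}\,g_{jl}\,\delta^i_k-K_{ik}\,g_{jk}\,\delta^i_l .
\end{equation}
For distinct $i,j,k$, the Bianchi identity $R^i{}_{jki}+R^i{}_{kij}+R^i{}_{ijk}=0$
becomes
\begin{equation}\label{bianchi}
(K_{ij}-K_{ik})\,g_{jk}=0.
\end{equation}

This time, join distinct $j,k\in I$ by an edge if $g_{jk}$ is not identically
zero. This graph on $I$ is connected, since a block decomposition of $g_I^{-1}$
would also be one of $g_I$. By \eqref{bianchi}, for $i\ne j$ the number $K_{ij}$
does not change when one of its indices moves along an edge without meeting the
other. Moving $j$ towards $i$ along a shortest path, we see that $K_{ij}$ equals
the value of $K$ on some edge. For adjacent edges $ij$ and $jk$ we get
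$K_{ij}=K_{ik}=K_{jk}$, so all the edges carry the same value $K_I$. Hence
$K_{ij}=K_I$ for all distinct $i,j\in I$, and \eqref{diag} says that $g_I$ has
constant curvature $K_I$.
\end{proof}

Thus \cite[Question 5.9]{S} has a negative answer: in dimension $4$, as in every
other dimension, a system with boundary of maximal degree is a direct sum of
metrics of constant curvature. Our argument takes place over $\C$ and does not see
the sign of the curvature, so it does not address the following problem, raised in
\cite[Question 5.7]{S}.

\begin{question}
For a system on a bounded domain with boundary of maximal degree, must all the
constants $K_I$ be non-negative?
\end{question}

\end{document}
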